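\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\ABV}{\mathrm{ABV}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The scope of the endoscopic classification by ABV-packets for $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

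\begin{abstract}
Cunningham, Fiori and Zhang expressed the unipotent characters of $p$-adic $G_2$ through geometric endoscopic lifts, using an identity that requires a conormality hypothesis. We attach distributions to all conormal vectors, regular or not. For these we prove a lifting identity and an integral endoscopic classification, for every quasi-split group and every Langlands parameter. We then ask when ABV-packets alone satisfy endoscopic identities. For split $\Sp_{2n}$, $\SO_{2n+1}$ and $\SO_{2n}$, all of them do so exactly when $n\le5$, $n\le5$ and $n\le6$, respectively. For split almost simple groups of rank at least $9$, all of them do so exactly in type $A$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and motivation}

ABV-packets, defined in \cite{CFMMX} following \cite{ABV,Vo}, exist for every Langlands parameter, of Arthur type or not. Cunningham, Fiori and Zhang \cite{CFZ} used $G_2$ to test the expectation that they all behave like Arthur packets. For an endoscopic triple $(G',s,\xi)$ they proved
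\begin{equation}\label{eq:CFZ}
\Lift_{(G',s,\xi)}\Theta^{G'}_{\phi'}=\Theta_{\xi\circ\phi',s}
\end{equation}
when $\phi'$ is unramified and \emph{$\xi$-conormal}, meaning that a generic conormal vector at $\phi'$ remains generic for $G_2$. Their main theorem \cite[\S4.8]{CFZ} says that these conormal lifts span the unipotent characters. They also observed that \eqref{eq:CFZ} can fail without conormality.

Parameters of Arthur type are always conormal, and they are now much better understood. Cunningham, Hazeltine, Liu, Lo, Ray and Xu \cite{CHLLRX} identify $\Lift$ with endoscopic transfer, given the expected properties of the Langlands correspondence. They deduce Vogan's conjecture for classical groups from a twisted Kazhdan--Lusztig hypothesis; see also \cite{CO}. For $G_2$, Takanashi proves the tempered character identities, assuming a twisted weighted fundamental lemma \cite{Ta1}, and treats Arthur packets in \cite{Ta2}.

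This paper concerns the remaining parameters, for general groups.

\subsection{Lifting without conormality}

To every conormal vector $\tau$ on the moduli space of Langlands parameters, and every $s$ fixing $\tau$, we attach a distribution $\Theta_{\tau,s}$. For regular $\tau$ this is the usual distribution of an ABV-packet. Theorem~\ref{thm:lift} gives
\[
\Lift_{(G',s,\xi)}\Theta^{G'}_{\tau}=\Theta_{\tau,s}
\]
for every quasi-split group, every endoscopic triple and every $\tau$. It also shows which ABV-packets can contribute to an irregular lift. Theorem~\ref{thm:EC} is the corresponding classification. That arbitrary lifts span over $\CC$ is a formal consequence of triangularity. The content of the theorem is that they generate the same \emph{lattice} as the distributions of ABV-packets.

The fixed-point method goes back to \cite[Chapter 25]{ABV}; see \cite{MT} for related Lefschetz formulas. The integrality argument uses the noncommutative traces of \cite{De}.

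\subsection{Endoscopic identities for ABV-packets}

The natural generalization of \cite{CFZ} would say that irregular vectors are never needed: each ABV-packet satisfies endoscopic identities, and conormal lifts span all characters. Our main result, Theorem~\ref{thm:main}, proves both statements for all parameters, ramified or not, of the split groups
\[
\text{of type }A,\qquad G_2,\qquad \Sp_{2n}\ (n\le5),\qquad \SO_{2n+1}\ (n\le5),\qquad \SO_{2n}\ (n\le6).
\]
It disproves the first statement for every other split symplectic or special orthogonal group, and in types $B$, $C$, $D$ of rank at least $9$ for every isogeny type. It disproves the second for the same groups, apart from $\SO_{13}$. The smallest counterexamples are the unramified parameters
\[
1\oplus\eta\otimes(S_1\oplus S_5\oplus\nu^{\pm1}\oplus\nu^{\pm5/2}S_2)\ \text{ of }\Sp_{12},
\qquad
S_2\oplus S_4\oplus\nu^{\pm3/2}S_3\ \text{ of }\SO_{13}.
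\]
Here $S_m$ is the irreducible $m$-dimensional representation of $\mathrm{SL}_2$, both signs occur, $\nu=|\cdot|$, and $\eta$ is the unramified quadratic character. The failure persists for every choice of endoscopic group, of stable distribution on it, and of coefficients outside the $L$-packet.

\subsection{Next steps}

We do not decide the question for $F_4$, $E_6$, $E_7$, $E_8$, or for all classical isogeny types of rank at most $8$. We also do not decide whether conormal lifts span for $\SO_{13}$.

\subsection{Notation}

Let $G$ be a quasi-split connected reductive group over a $p$-adic field $F$, and let $\lambda:W_F\to{}^LG$ be an infinitesimal parameter. The group $H=Z_{\widehat G}(\lambda)$ has finitely many orbits on
\[
V=\{x\in\widehat{\mathfrak g}:\operatorname{Ad}(\lambda(w))x=|w|x\text{ for all }w\in W_F\}.
\]
These orbits $C_\phi$ correspond to the Langlands parameters $\phi$ with infinitesimal parameter $\lambda$, which we order by closure. Put $\dim\phi=\dim C_\phi$ and $A_\phi=A_x=\pi_0Z_H(x)$ for $x\in C_\phi$.

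Each irreducible representation $\rho$ of $A_\phi$ gives a label $\pi=\pi(\phi,\rho)$ and a simple equivariant perverse sheaf $\cP(\pi)$. Put $\dim\pi=\dim\phi$. Where a Langlands correspondence is available, $\pi$ is a representation of a pure inner form, and $\Theta_\pi$ is its character times the Kottwitz sign. We use only the linear independence of the $\Theta_\pi$, so in general they may be read as symbols. Packets include all pure inner forms.

As in \cite{CFZ}, lifting is defined geometrically. Our theorems are unconditional statements about this lifting. They become statements about Langlands--Shelstad transfer under the hypotheses of \cite{CHLLRX}.

\section{Geometry of the moduli space of Langlands parameters}

\subsection{Conormal vectors}

Let $\Lambda_C\subset T^*V$ be the conormal bundle of an orbit $C$. Put $\Lambda_\phi=\Lambda_{C_\phi}$ and $\Lambda=\bigcup_C\Lambda_C$. A vector $\tau=(x,y)\in\Lambda$ is \emph{regular} if it lies on only one irreducible component of $\Lambda$. Equivalently, $\tau\notin\overline{\Lambda_D}$ for all orbits $D\ne Hx$.

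\begin{lemma}\label{lem:fixed}
Let $s\in H$ be semisimple, and let $H'$ be a closed subgroup of finite index in $Z_H(s)$. The $H'$-orbits in $C^s$ are open in $C^s$, and the conormal variety of $(H',V^s)$ is $\Lambda^s$. An $s$-fixed vector that is regular in $\Lambda$ is regular in $\Lambda^s$.
\end{lemma}

\begin{proof}
The variety $C^s$ is smooth, with tangent space $(\mathfrak hx)^s=\mathfrak h^sx$ at $x$. This gives the first two claims. Suppose that $(x,y)\in\Lambda_C^s$ lies in $\overline{\Lambda_{D'}}$ for an $H'$-orbit $D'\neq H'x$. Then $D'\not\subset C$ by openness. Since $\Lambda_{D'}\subset\Lambda_{HD'}$, the vector $(x,y)$ is not regular in $\Lambda$.
\end{proof}

\subsection{Distributions attached to conormal vectors}

We identify a distribution $\Psi=\sum c_\pi\Theta_\pi$ with the linear form on the Grothendieck group of $D^b_H(V)$ for which $\Psi(\cP(\pi)[-\dim\pi])=c_\pi$. Traces on complexes are alternating traces. The forms
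\[
M_{\phi,a}(\cF)=\tr(a\mid\cF_x),\qquad x\in C_\phi,
\]
are a basis of the distributions, as $\phi$ varies and $a$ runs over the conjugacy classes of $A_\phi$.

We say that $\Psi$ has \emph{leading term} $(\phi,a)$ if $\Psi-M_{\phi,a}$ is a combination of the $M_{\phi_1,a_1}$ with $\phi_1>\phi$. Equivalently, its coefficient at $\pi(\phi,\rho)$ is $\tr\rho(a)$, and its coefficient at $\pi(\phi_1,\rho_1)$ vanishes unless $\phi_1\ge\phi$.

\begin{definition}
Let $\tau=(x,y)\in\Lambda_C$ and $A_\tau=\pi_0Z_H(\tau)$. Write $\mu_\tau\cF$ for the stalk at $\tau$ of the Sato microlocalization $\mu_C\cF$ \cite[\S4.3]{KS}. For $s\in Z_H(\tau)$ set
\[
\Theta_{\tau,s}(\cF)=\tr(s\mid\mu_\tau\cF),\qquad \Theta_\tau=\Theta_{\tau,1}.
\]
\end{definition}

Since $\mu_C\cF$ is equivariant, each coefficient of $\Theta_{\tau,s}$ is a virtual character of the finite group $A_\tau$.

We need a concrete description of this stalk. Choose holomorphic coordinates at $x$ in which $V=T_x\times N_x$ and $C=T_x\times0$, and choose Hermitian norms. The deformation to the normal cone is then $(u,v,t)\mapsto(u,tv)$. The specialization $\operatorname{sp}\cF$ is the nearby cycle complex for $t\to0^+$, and $\mu_C\cF$ is its Fourier--Sato transform \cite[\S\S3.7, 4.2]{KS}. So for $v\in N_x$,
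\begin{equation}\label{eq:stalk}
(\operatorname{sp}\cF)_v=R\Gamma(B_v,\cF),\qquad \mu_\tau\cF=R\Gamma_c(P,\operatorname{sp}\cF).
\end{equation}
Here $P=\{v\in N_x:\operatorname{Re}y(v)\le0\}$, and $B_v$ is the compact Milnor fibre
\[
B_v=\{(u,tv'):|u|^2+|v'-v|^2\le\varepsilon^2\},\qquad 0<t\ll\varepsilon\ll1.
\]

\subsection{Fundamental properties}

Near a regular $\tau\in\Lambda_C$, every equivariant complex is microlocally isomorphic to a constant complex on $C$ \cite[Proposition 6.6.1]{KS}. So $\mu_C\cF$ is locally constant on $\Lambda_C^{\rm reg}$, and its Euler characteristic is, up to sign, the multiplicity of $\Lambda_C$ in the characteristic cycle. For $\cF=\cP(\pi)$, the complex $\mu_C\cF[-\dim C]$ is there the microlocal local system of \cite[Chapter 24]{ABV}. It is the normalized vanishing cycle sheaf $\mathsf{NEvs}_C\cP(\pi)$ used in \cite{CFZ}; see the appendices to \cite{CHLLRX}. The packet $\Pi^\ABV_\phi$ consists of the $\pi$ for which the singular support of $\cP(\pi)$ contains $\Lambda_\phi$.

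Let $A^\ABV_\phi$ be the equivariant fundamental group of $\Lambda_\phi^{\rm reg}$. It maps onto $A_\phi$, because $\Lambda^{\rm reg}_\phi\to C_\phi$ has connected fibres. Let $\langle\gamma,\pi\rangle$ be the trace of $\gamma\in A^\ABV_\phi$ on the local system above. The form $\cF\mapsto\tr(\gamma\mid\mu_\tau\cF)$ is then
\[
\Theta_{\phi,\gamma}=\sum_{\pi\in\Pi^\ABV_\phi}(-1)^{\dim\phi-\dim\pi}\langle\gamma,\pi\rangle\,\Theta_\pi .
\]
Put $\Theta_\phi=\Theta_{\phi,1}$.

\begin{proposition}\label{prop:basic}
Let $\tau\in\Lambda_\phi$ and $s\in Z_H(\tau)$.
\begin{enumerate}
\item[\textbf{(ABV)}] If $\tau$ is regular, then $\Theta_{\tau,s}=\Theta_{\phi,s}$.
\item[\textbf{(LLC)}] $\Theta_{\tau,s}$ and $\Theta_{\phi,\gamma}$ have leading term $(\phi,a)$, where $a$ is the image in $A_\phi$ of $s$ or of $\gamma$, respectively.
\item[\textbf{(Supp)}] $\Theta_{\tau,s}$ is supported on the union of the $\Pi^\ABV_{\phi_1}$ with $\tau\in\overline{\Lambda_{\phi_1}}$.
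\end{enumerate}
\end{proposition}

\begin{proof}
(ABV) holds by definition. If $\cF$ is a local system on $C_\phi$ near $x$, then \eqref{eq:stalk} gives $\mu_\tau\cF=\cF_x$. If $\cF$ vanishes near $x$, it gives $0$. This proves (LLC). Finally, $\mu_C\cF$ is supported in the singular support of $\cF$ \cite[Corollary 5.4.10]{KS}, which proves (Supp).
\end{proof}

\section{Geometric endoscopy}

\subsection{The fixed-point formula}

For semisimple $s\in H$, define a constructible function on $V^s$ by $\chi_s\cF(v)=\tr(s\mid\cF_v)$. Integrals below are taken with respect to the compactly supported Euler characteristic.

\begin{proposition}\label{prop:FPF}
Let $\tau\in\Lambda$, and let $s\in Z_H(\tau)$ be semisimple. In suitable coordinates,
\[
\Theta_{\tau,s}(\cF)=\int_{v\in P'}\int_{B'_v}\chi_s\cF,
\]
where $P'$ and $B'_v$ are the sets of \eqref{eq:stalk} for the pair $(V^s,C^s)$.
\end{proposition}

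\begin{proof}
Let $S$ be the Zariski closure of $\langle s\rangle$. Torsion points are dense in $sS^\circ$, so one of them has the same fixed space in $V$ as $s$. The group $S^\circ$ acts trivially on the cohomology of all the stalks concerned. We may therefore assume that $s$ has finite order. By averaging, choose the coordinates in \eqref{eq:stalk} so that $s$ acts linearly and unitarily on $T_x$ and $N_x$. Then $P^s=P'$, and $B_v^s=B_v'$ for $v\in N_x^s$.

It remains to apply the formula
\[
\tr(s\mid R\Gamma_c(X,\mathcal G))=\int_{X^s}\chi_s\mathcal G
\]
to both parts of \eqref{eq:stalk}. To prove this formula (cf.\ \cite{Ve}), triangulate $X$ equivariantly, so that $\mathcal G$ has constant cohomology on open simplices and every $s$-stable simplex is fixed pointwise. Simplices that are moved contribute no trace, and the others give the integral. For $X=P$ the sheaf is conic, and we use the origin and the open cones over a triangulation of the unit sphere of $P$.
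\end{proof}

\subsection{Geometric lifting of stable distributions}

Call a distribution \emph{stable} if its value on $\cF$ depends only on $\chi_1\cF$. We may then evaluate it on invariant constructible functions. Proposition~\ref{prop:FPF} with $s=1$ shows that every $\Theta_\tau$ is stable.

Let $(G',s,\xi)$ be an endoscopic triple, and suppose that $\lambda=\xi\circ\lambda'$. The moduli space for $\lambda'$ is $V^s$, with a group $H'$ as in Lemma~\ref{lem:fixed}. Only the image of $\xi$ matters here, so its source need not be an $L$-group. For a stable distribution $\Psi'$ on $G'$ put
\[
(\Lift_{(G',s,\xi)}\Psi')(\cF)=\Psi'(\chi_s\cF).
\]
Decomposing $\cF|_{V^s}$ into eigensheaves of $s$ shows that this is the lifting of \cite[\S4.8]{CFZ}. If $\xi\circ\lambda'$ is only conjugate to $\lambda$, we first conjugate the triple.

We call $\phi'$ \emph{conormal} if $\Lambda_{\phi'}$ contains a vector that is regular in $\Lambda$. The condition in \cite{CFZ}, which requires open orbits, implies this one.

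\begin{theorem}\label{thm:lift}
For every endoscopic triple and every conormal vector $\tau$ for $G'$,
\[
\Lift_{(G',s,\xi)}\Theta^{G'}_\tau=\Theta_{\tau,s}.
\]
In particular, let $\phi'$ be any Langlands parameter of $G'$. Then $\Lift\Theta^{G'}_{\phi'}=\Theta_{\tau,s}$ for each $\tau\in\Lambda_{\phi'}$ that is regular for $G'$. This lift is supported on the union of the $\Pi_\phi^\ABV$ with $\Lambda_{\phi'}\subset\overline{\Lambda_\phi}$. If $\phi'$ is conormal, then \eqref{eq:CFZ} holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fixed}, $C^s$ coincides near $x$ with $H'x$. Apply Proposition~\ref{prop:FPF} to $(G,s)$ and to $(G',1)$. Both sides of the identity are then the same double integral. The support statement follows from (Supp) with $\tau$ generic in a component of $\Lambda_{\phi'}$, since $H'$ permutes these components transitively. The last statement follows from (ABV) and Lemma~\ref{lem:fixed}.
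\end{proof}

\subsection{The endoscopic classification}

For each $\phi$ and each conjugacy class $a$ of $A_\phi$, choose a semisimple $s_a\in Z_{\widehat G}(\phi)$ and an element $\gamma_a\in A_\phi^\ABV$, both mapping into $a$. The element $s_a$ gives an endoscopic triple and a factorization $\phi=\xi\circ\phi'$. Put $L_{\phi,a}=\Lift\Theta^{G'}_{\phi'}$.

\begin{theorem}\label{thm:EC}
For every $G$ and $\lambda$, the three families $\{L_{\phi,a}\}$, $\{\Theta_{\phi,\gamma_a}\}$ and $\{M_{\phi,a}\}$ are $\ZZ$-bases of the same lattice. This lattice contains every $\Theta_{\tau,s}$ and every $\Theta_{\phi,\gamma}$. Moreover,
\[
L_{\phi,a}\in\Theta_{\phi,\gamma_a}+\sum_{\phi_1>\phi}\sum_{a_1}\ZZ\,\Theta_{\phi_1,\gamma_{a_1}},
\]
and every $\pi=\pi(\phi,\rho)$ satisfies
\[
\Theta_\pi\in\sum_a\frac{\overline{\tr\rho(a)}}{|Z_{A_\phi}(a)|}\,L_{\phi,a}+\sum_{\phi_1>\phi}\sum_{a_1}\CC\,L_{\phi_1,a_1}.
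\]
\end{theorem}

\begin{proof}
Fix $v\in C_{\phi_1}$ and put $A=A_{\phi_1}$. Let $\mathcal R$ be the direct image of $\ZZ$ under the $A$-covering $H/Z_H(v)^\circ\to C_{\phi_1}$, extended by zero. It is an equivariant sheaf of right $\ZZ[A]$-modules with free stalks. Put $K=\mu_\tau\mathcal R$.

By \eqref{eq:stalk} and the projection formula, $K\otimes^L_{\ZZ[A]}M\cong\mu_\tau(\mathcal R\otimes_{\ZZ[A]}M)$ for every left module $M$. So $K$ has finite Tor-dimension. Its cohomology is finitely generated, and hence $K$ is perfect.

Let $g$ be the automorphism of $K$ given by $s$, or by monodromy along $\gamma$ when $\tau$ is regular. Its Hattori--Stallings trace is a sum $\sum_bn_b[b]$ of conjugacy classes of $A$, with $n_b\in\ZZ$. For every complex representation $\rho$ of $A$ we get
\[
\tr\bigl(g\mid\mu_\tau(\mathcal R\otimes_{\ZZ[A]}\rho)\bigr)=\sum_bn_b\tr\rho(b).
\]
Thus $n_b$ is the coefficient of $M_{\phi_1,b}$ in $\Theta_{\tau,s}$, respectively in $\Theta_{\phi,\gamma}$. This proves integrality.

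By Theorem~\ref{thm:lift} and (LLC), both $L_{\phi,a}$ and $\Theta_{\phi,\gamma_a}$ have leading term $(\phi,a)$. The transition matrices are therefore integral and unitriangular. The last formula follows from the orthogonality relations for $A_\phi$.
\end{proof}

\begin{example}
Take $G=G_2$ and $G'=\mathrm{PGL}_3$, and let $\phi'$ lift to the parameter $\phi_{8b}$ of \cite{CFZ}. This $\phi'$ is not conormal. The tables of \cite[\S\S1.4, 4.7]{CFZ} give
\[
\Lift\Theta^{G'}_{\phi'}=\Theta_{\pi(\phi_{8b})}+\Theta_{\pi(\phi_{8c})}+\Theta_{\pi(1)}-\Theta_{I_0(G_2[1])}
=\Theta_{\phi_{8b}}+2\Theta_{\phi_{8c}}+\Theta_{\phi_{8d}}-\Theta_{\phi_{8d},s_3}.
\]
\end{example}

\section{Endoscopic identities for ABV-packets}

\subsection{Statement of the main theorem}

Consider the following properties of $(G,\lambda)$.
\begin{enumerate}
\item[\textbf{(Packet)}] For each $\phi$ and $a\in A_\phi$, some distribution supported on $\Pi^\ABV_\phi$, with leading term $(\phi,a)$, is the lift of a stable distribution from one endoscopic triple.
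\item[\textbf{(Span)}] The lifts $\Lift\Theta^{G'}_{\phi'}$ with $\phi'$ conormal, taken over all triples, span the $\Theta_\pi$.
\end{enumerate}
In (Packet) the stable distribution is arbitrary, and it may involve several infinitesimal parameters. Any identities of the form \eqref{eq:CFZ} whose coefficients extend the pairing on the $L$-packet would imply (Packet). Property (Span) is the conclusion of the main theorem of \cite{CFZ}.

\begin{theorem}\label{thm:main}
Let $G$ be split.
\begin{enumerate}
\item[(i)] Suppose that $G$ is almost simple of type $A$ or $G_2$, or is $\Sp_{2n}$ or $\SO_{2n+1}$ with $n\le5$, or $\SO_{2n}$ with $n\le6$. Then \textup{(Packet)} and \textup{(Span)} hold for every $\lambda$. Moreover, every $\Theta_{\tau,s}$ is an integer combination of conormal lifts.
\item[(ii)] Suppose that $G$ is any other $\Sp_{2n}$, $\SO_{2n+1}$ or $\SO_{2n}$, or is almost simple of type $B$, $C$ or $D$ and of rank at least $9$. Then \textup{(Packet)} fails for some unramified $\lambda$.
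\item[(iii)] For the groups in \textup{(ii)} other than $\SO_{13}$, \textup{(Span)} fails for some unramified $\lambda$. As $n$ and $\lambda$ vary for $\SO_{2n+1}$, the dimension of the span of the conormal lifts, divided by the number of $\pi$, has infimum $0$.
\end{enumerate}
\end{theorem}

We prove (i) in this section, and (ii) and (iii) in Section~\ref{sec:counter}. For (i) it suffices to verify the following condition at each $x\in V$.
\begin{enumerate}
\item[\textbf{(Reg)}] Every class in $A_x$ has a representative that fixes a regular vector $(x,y)$.
\end{enumerate}
Indeed, we can pass to the semisimple part of the representative and conjugate it into $Z_{\widehat G}(\phi)$. All the $L_{\phi,a}$ are then conormal lifts, and Theorems~\ref{thm:lift} and~\ref{thm:EC} give (i).

\subsection{Finitely many conormal orbits}\label{ssec:finite}

Suppose that $H$ has finitely many orbits on $\Lambda$. Then $Z_H(x)$ has an open orbit in the conormal space at $x$. This orbit is connected, so its stabilizers map onto $A_x$, and (Reg) holds.

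Finiteness holds for commuting pairs of degrees $-1$ and $1$ on a graded vector space with at most four graded pieces. This is because the preprojective algebra of type $A_4$ has finite representation type; see \cite{GLS}. It persists when the space has an orthogonal or symplectic form: apply the tangent space argument of Lemma~\ref{lem:fixed} to the involution defined by the form.

For $G_2$ and unramified $\lambda$, the open orbits exist by \cite[\S2.5]{CFZ}. For ramified $\lambda$, the sum of the $\nu^j$-eigenspaces of $\operatorname{Ad}\lambda$, for $j\in\ZZ$, is a proper reductive subalgebra of $\mathfrak g_2$. Its simple factors have type $A_1$ or $A_2$, so the preceding paragraph applies. This proves (i) for $G_2$.

\subsection{Type $A$}

Lift the projective representation defined by $\lambda$ to $\tilde\lambda:W_F\to\GL_n(\CC)$, using Tate's theorem. Then $V$ and $\Lambda$ are products over the lines $\sigma\nu^{\ZZ}$ of irreducible constituents of $\tilde\lambda$. The stabilizer of $x$ in $\operatorname{Aut}(\tilde\lambda)$ is the unit group of an algebra, so it is connected.

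Modulo the centre, a class in $A_x$ is given by some $g\in\GL_n(\CC)$ that fixes $x$ and conjugates $\tilde\lambda$ to a twist of finite order. It permutes the lines. On a cycle of length $k$ through the line of $\sigma$, the element $g^k$ acts as $g_\sigma\otimes z$, where $z$ acts on the graded multiplicity space and commutes with $x$. Multiplying $g$ by an element of the connected stabilizer, we may assume that $z=1$ on every cycle. Choose a regular covector on one line of each cycle and transport it by $g$. This proves (Reg).

\subsection{Small classical groups}

The standard representation decomposes into lines. Accordingly, $V$ and the centralizer of $\lambda$ in the full isometry group are products. A line that is not self-dual has connected stabilizers. A self-dual line gives a graded space $E=\bigoplus E_j$ with a form pairing $E_j$ and $E_{-j}$, on which $x$ has degree $-1$. Its stabilizers are connected unless $E$ is orthogonal with $j\in\ZZ$, or symplectic with $j\in\frac12+\ZZ$. We treat these two cases.

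Decompose $(E,x)$ into segments $[b,e]$, and let $k$ be the number of self-dual segments. The group $A_x$ is generated by reflections in the multiplicity spaces of the self-dual segments. If $k\le1$, it is generated by $-1$, and (Reg) is clear. So assume that $k\ge2$.

If $\dim E_j\le1$ for some $j>0$, we may \emph{truncate} by discarding the $E_i$ with $|i|>j$. Indeed, after absorbing the scalars on $E_j$ into the groups $\GL(E_i)$ with $i>j$, the discarded maps form a direct factor with connected stabilizers.

\begin{lemma}\label{lem:small}
If $E$ is orthogonal and $\dim E-k\le8$, then \textup{(Reg)} holds at $x$.
\end{lemma}

\begin{proof}
We have $\sum_{j>0}\dim E_j\le4$. After truncation, all segments therefore lie in $[-2,2]$. For $p=1,3,5$, let $W_p$ be the multiplicity space of the self-dual segment of length $p$. Let $m_p=\dim W_p$, and let $r_p\in A_x$ be the class of a reflection of $W_p$, with $r_p=1$ if $m_p=0$.

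A covector $y$ is an endomorphism of degree $1$ commuting with $x$. It has a component from $[b,e]$ to $[b',e']$ precisely when $b<b'\le e+1\le e'$. Let $A'\subset A_x$ be the image of the stabilizer of a generic $y$. It contains $r_5$, and also the class $\prod r_p^{m_p}$ of $-1$.

\emph{Case 1: some segment through $0$ is not self-dual.} Then $\dim E_1+\dim E_2\le3$. If $E_2=0$, Section~\ref{ssec:finite} applies. Otherwise $\dim E_1\le2$. If $l$ segments begin at $1$, then $l+m_3+m_5\le1$, and so $m_1>l$. The components of $y$ that involve $W_1$ amount to $l$ generic vectors of $W_1$, and some reflection fixes them all. Hence $r_1\in A'$. Since $m_3\le1$, we get $A'=A_x$.

\emph{Case 2: all segments through $0$ are self-dual.} Let $X,Y,Z$ be the multiplicity spaces of $[-1,-1]$, $[-2,-2]$, $[-2,-1]$. Then
\begin{equation}\label{eq:bound}
m_3+2m_5+\dim X+\dim Y+2\dim Z\le4,
\end{equation}
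and $y$ amounts to five maps
\[
\alpha:X\to W_1,\quad\beta:Y\to X,\quad\gamma:Z\to W_1,\quad\delta:Z\to W_3,\quad\epsilon:Y\to W_3.
\]
The morphisms $[-2,-1]\to[-1,-1]\to[-1,1]$ give unipotent elements of $Z_H(x)$. These replace $\gamma$ by $\gamma+\alpha u$, or $\epsilon$ by $\epsilon+u'\beta$, for arbitrary $u:Z\to X$ and $u':X\to W_3$. They leave the other maps unchanged.

If $m_3\ge2$, then $r_3\in A'$. Indeed, either $m_3>\dim Y+\dim Z$, and a reflection fixes the images of $\delta$ and $\epsilon$; or \eqref{eq:bound} forces $X=Z=0$ and $\epsilon$ invertible. It therefore suffices to show that $r_1\in A'$, assuming $m_1>0$.

Suppose that $X\ne0$. Choose $v\in X$ with $w=\alpha(v)$ non-isotropic. If $Y\neq0$, choose $v$ of the form $\beta(z)$. Use $u$ and $u'$ to arrange that $\gamma(Z)\subset w^\perp$ and $\epsilon(z)=0$. Now act by $-1$ on $w,v,z$, and trivially on $w^\perp$, $\alpha^{-1}(w^\perp)$, $(\alpha\beta)^{-1}(w^\perp)$ and the other multiplicity spaces. This fixes $y$ and has class $r_1$.

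Suppose that $X=0$. If $m_1>\dim Z$, a reflection fixes the image of $\gamma$. If $m_1\le\dim Z$ and $m_3=0$, then $\gamma$ is onto, and any reflection lifts to $Z$. Otherwise \eqref{eq:bound} gives $m_1=\dim Z=1$, $m_5=0$ and $m_3+\dim Y\le2$. If $m_3=2$, then $r_1$ is the class of $-1$.

There remains $m_1=m_3=\dim Z=1$ and $\dim Y\le1$. Here we use a special covector. Give $E_0=\CC^2$ the standard form, and write $x_j:E_j\to E_{j-1}$. A transversal slice at $x$ is
\[
x_1=\begin{pmatrix}t_1&0\\0&1\end{pmatrix},\qquad x_2=\begin{pmatrix}1&0\\t_2&t_3\end{pmatrix},
\]
where the last column of $x_2$ is omitted if $Y=0$. The orbits meeting it are distinguished by the ranks of $x_1$, $x_2$, $x_1x_2$, and by whether the image of $x_1x_2$ is isotropic. Besides $0$ and the whole slice, their closures cut out the linear spaces
\[
\{t_1=0\},\quad\{t_3=0\},\quad\{t_1=t_3=0\},\quad\{t_3=0,\ t_2=\pm it_1\}.
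\]
The covector $dt_2$ vanishes on none of these, so it is regular. It is fixed by $-1$ and by $\diag(-1,1)\in \mathrm O(E_0)$, and these generate $A_x$.
\end{proof}

The number $\dim E-k$ is even, so the lemma covers every orthogonal $E$ of dimension at most $11$. Dimension $12$ occurs in (i) only when $E$ is the whole standard representation of $\SO_{12}$. In that case the lemma covers $k\ge4$, while for $k\le2$ the classes of determinant $1$ are central.

Finally let $E$ be symplectic, so that $\dim E\le10$. After truncation, either Section~\ref{ssec:finite} applies, or $E_{1/2},E_{3/2},E_{5/2}$ have dimensions $2,2,1$. In the second case, $k\ge2$ means that $x$ defines a nondegenerate quadratic form on $E_{1/2}$. Fixing this form reduces us to an orthogonal space of dimension $8$, which we have treated. This proves Theorem~\ref{thm:main}(i).

\section{Counterexamples}\label{sec:counter}

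\subsection{Three families of infinitesimal parameters}

Take vector spaces $E_0,\dots,E_r$, and put
\[
U=\bigoplus_{i=1}^r\Hom(E_i,E_{i-1}),\qquad L=\prod_{i=0}^r\GL(E_i).
\]
Let $W$ be an orthogonal space with trivial $W_F$-action, and write $h(X)=X\oplus X^\vee$. We use the following unramified parameters. In (III) the space $E_0$ is orthogonal.
\[
\begin{array}{c|c|c|c|c}
&\widehat G&\lambda&H_0&V_0\\ \hline
\text{(I)}&\Sp_N&h(\bigoplus_{i\ge0}\nu^{-i-1/2}E_i)&\GL(E_0)&\mathrm{Sym}^2E_0^*\\
\text{(II)}&\SO_N&W\oplus h(\bigoplus_{i\ge0}\nu^{-i-1}E_i)&\GL(E_0)\times\SO(W)&\Hom(E_0,W)\\
\text{(III)}&\SO_N&W\oplus\eta\otimes(E_0\oplus h(\bigoplus_{i\ge1}\nu^{-i}E_i))&\mathrm S(\mathrm O(E_0)\times\mathrm O(W))&0
\end{array}
\]
In each case $V=U\times V_0$ and $H=H_0\times\prod_{i\ge1}\GL(E_i)$. A point of $V_0$ determines a quadratic form $Q$ on $E_0$.

In (I) and (II), $\lambda$ has positive real eigenvalues. It therefore defines a parameter in every group isogenous to $\widehat G$, with the same $V$ and with connected centralizer. The sheaves used below in these two cases are equivariant for the image of $H$ in the adjoint group. So the arguments for (I) and (II) apply to every isogeny type.

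\subsection{An orbit whose regular covectors have no symmetry}\label{ssec:tail}

Let $r\ge3$, and give $E_0,\dots,E_r$ the dimensions $2,2,2,1,\dots,1$. For $v\in\CC^3$, define $x(v)\in U$ by
\[
x_1=\diag(v_1,1),\qquad x_2=\diag(v_2,1),\qquad x_3=\binom1{v_3},\qquad x_i=1\quad(i\ge4).
\]
Let $O$ be the $L$-orbit of $x(0)$, and let $O_i$ be the orbit of the nonzero points of the $i$th axis. Writing $[j]=[j,j]$, their segments are
\[
\begin{array}{ll}
O:\ [0]+[1]+[2,r]+[0,2],&O_1:\ [0,1]+[2,r]+[0,2],\\
O_2:\ [0]+[1,r]+[0,2],&O_3:\ [0]+[1]+[2]+[0,r].
\end{array}
\]
For $r=3$, the orbit $O$ is a truncation of Leclerc's multisegment \cite{Le}.

The functions $\det x_1$, $\det x_2$ and the second coordinate of $x_2x_3$ vanish on $O$, and they restrict to $v_1,v_2,v_3$. Since $O$ has codimension $3$, the points $x(v)$ form a transversal slice. The equations
\[
\det x_2=0=x_2x_3,\qquad \det x_1=0=x_1x_2x_3,\qquad \det x_1=0=\det x_2
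\]
hold on $\overline{O_1}$, $\overline{O_2}$, $\overline{O_3}$, respectively, and they cut out the three axes. So $\overline{O_i}$ is smooth along $O$, of dimension $\dim O+1$.

\begin{lemma}\label{lem:scalar}
A semisimple $s\in L$ that fixes a regular vector of $\Lambda_O$ is scalar.
\end{lemma}

\begin{proof}
We may assume that the vector is $(x(0),y)$, and that $s$ lies in the diagonal maximal torus of the connected group $Z_L(x(0))$. Let $t_1,\dots,t_4$ be its eigenvalues on the four segments, in the order listed. Then $s$ scales $v_1,v_2,v_3$ by $t_1/t_2$, $t_2/t_3$, $t_4/t_3$. If $y$ vanished on the $i$th axis, it would lie in $\overline{\Lambda_{O_i}}$. So all three coordinates of $y$ are nonzero, and $t_1=t_2=t_3=t_4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(iii)}

Keep these dimensions. Take $\dim W\in\{3,4\}$ in (II), and $\dim W\in\{1,2\}$ in (III). As $r$ varies, (I) gives every $G$ of type $B_n$ with $n\ge7$. Family (II) gives $C_n$ with $n\ge8$ and $D_n$ with $n\ge9$. Family (III) gives $\Sp_{2n}$ with $n\ge6$ and $\SO_{2n}$ with $n\ge7$.

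Let $j:\Omega\to V_0$ be the open orbit, on which $Q$ is nondegenerate. Its stabilizers map onto $\mathrm O(E_0,Q)$. Let $\mathcal L$ be the local system on $\Omega$ given by the determinant on $E_0$. By triangularity, there is a virtual $L$-equivariant sheaf $\mathcal G$ on $U$ with characteristic cycle $\pm[\overline{\Lambda_O}]$ and with rank $1$ on $O$. Put
\[
\cF_0=j_!\CC-j_!\mathcal L,\qquad \cF=\mathcal G\boxtimes\cF_0 .
\]
This virtual sheaf is nonzero. Indeed, take a point above $x(0)$ with $Q$ diagonal and nondegenerate. An element of its stabilizer that acts on $E_0$ by $\diag(-1,1)$ has trace $2$ there.

We claim that every conormal lift vanishes on $\cF$. Suppose not. By Theorem~\ref{thm:lift}, $\Theta_{\tau,s}(\cF)\ne0$ for some regular $\tau=(\tau_1,\tau_0)\in T^*U\times T^*V_0$ and some semisimple $s$ fixing $\tau$. By Proposition~\ref{prop:FPF} and Lemma~\ref{lem:fixed}, $\tau$ lies in the support of the characteristic cycle of
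\[
\chi_s\cF=\chi_s\mathcal G\boxtimes\chi_s\cF_0 .
\]
Characteristic cycles are multiplicative \cite[\S9.4]{KS}. So $\tau_1$ and $\tau_0$ lie in the supports of the cycles of $\chi_s\mathcal G$ and $\chi_s\cF_0$. In particular, they lie in the conormal varieties of $(L,U)$ and $(H_0,V_0)$.

A product of irreducible components of these two varieties lies in $\Lambda$ and has dimension $\dim V$. It is therefore a component of $\Lambda$. Since $\tau$ is regular, $\tau_1$ is regular for $(L,U)$. Applying Proposition~\ref{prop:FPF} and Lemma~\ref{lem:fixed} to $(L,U)$ gives $\Theta_{\tau_1,s}(\mathcal G)\ne0$.

The group $Z_L(\tau_1)$ is the unit group of an algebra, so it is connected. Hence $\Theta_{\tau_1}(\mathcal G)\ne0$, which forces $\tau_1\in\Lambda_O$. By Lemma~\ref{lem:scalar}, $s$ is scalar on $E_0$. A scalar that preserves a nondegenerate form on a plane has determinant $1$. So $\chi_s\cF_0=0$, a contradiction. Thus (Span) fails.

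For the last assertion of (iii), let $\lambda_0$ be one of the parameters (I), and let $c<1$ be its ratio. Choose distinct irreducible orthogonal representations $\sigma_1,\dots,\sigma_k$ of $W_F$ with finite image; there are infinitely many dihedral ones. For $\lambda=\bigoplus\sigma_i\otimes\lambda_0$, the group $H$, the space $V$ and the regular locus are $k$-fold products. The span of the conormal lifts is then a $k$th tensor power, and its ratio is $c^k$. \qed

\subsection{An obstruction to endoscopic identities}

\begin{lemma}\label{lem:obstruction}
Let $\Psi$ be a distribution as in \textup{(Packet)} for $(\phi,a)$, lifted from $(G',s,\xi)$. Put $C=C_\phi$. Let $D$ be either $C$, or an orbit of dimension $\dim C+1$ whose closure contains $C$ and is smooth along $C$. Let $\kappa$ be an equivariant torsor on $C\cup D$ under a finite abelian group $\Gamma$.

Then some $\widehat G$-conjugate $s'\in H$ of $s$ fixes a point of $D$, and acts on the fibre of $\kappa$ there by the same element $\kappa(a)\in\Gamma$ as $a$.
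\end{lemma}

\begin{proof}
Write $\Psi=\sum n(\phi_1,b)M_{\phi_1,b}$. By the definition of $\Lift$, we have $n(\phi_1,b)=0$ unless $b$ is represented by a conjugate of $s$. Since $n(\phi,a)=1$, this settles the case $D=C$.

Now let $D=C_{\phi_1}\ne C$, and let $\rho$ be a character of $\Gamma$. The set $C\cup D$ is smooth and open in $\overline D$. So the simple perverse sheaf extending $\rho\circ\kappa$ from $D$ is a shifted local system on $C\cup D$. It therefore does not belong to $\Pi^\ABV_\phi$. Evaluating $\Psi$ on it gives
\[
0=\rho(\kappa(a))+\sum_bn(\phi_1,b)\,\rho(\kappa(b)).
\]
By Fourier inversion on $\Gamma$, the $n(\phi_1,b)$ with $\kappa(b)=\kappa(a)$ sum to $-1$. So one of them is nonzero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

\subsubsection*{The groups $\Sp_{2n}$, $n\ge6$, and $\SO_{2n}$, $n\ge7$}

Use (III), with the dimensions of Section~\ref{ssec:tail} and $\dim W\in\{1,2\}$. On each of $O,O_1,O_2,O_3$, the image of $x_1x_2$ is a line $\ell\subset E_0$. It belongs to the longer of the two segments through $0$. The shorter segment embeds in the longer, so the stabilizer in $L$ maps onto the Borel subgroup of $\GL(E_0)$ fixing $\ell$. Hence the open subsets $C\subset O$ and $C_i\subset O_i$ on which $\ell$ is non-isotropic are $H$-orbits.

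The unit vectors of $\ell^\perp$ and of $\ell$ define a $\{\pm1\}^2$-torsor $\kappa$ on the union of these orbits. Choose $a$ with $\kappa(a)=(-1,1)$, and suppose that (Packet) holds for $(C,a)$. Lemma~\ref{lem:obstruction} gives a conjugate $s'$ of $s$ for each $C_i$.

Let $m$ be the dimension of the $(-1)$-eigenspace of $s'$ on $\bigoplus_{i\ge0}E_i$. The element $s'$ acts on both $E_0$ and $W$ by a reflection. So its $(-1)$-eigenspace in the standard representation has dimension $2m$, and $m$ is the same for all three orbits.

On the other hand, the eigenspace in $\bigoplus E_i$ is a direct summand of the quiver representation. It contains the shorter segment through $0$, and not the longer one. The lists of segments give
\[
m\in\{2,r+1\},\qquad m\in\{1,r+1\},\qquad m\in\{1,2,3\}
\]
for $C_1$, $C_2$, $C_3$, respectively. Since $r\ge3$, this is impossible.

\subsubsection*{Types $B_n$, $n\ge6$; $C_n$, $n\ge8$; and $D_n$, $n\ge9$}

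This example is a self-dual form of the $4231$ pattern of \cite{LM}. Let $r\ge2$, and give $E_0,\dots,E_r$ the dimensions $3,2,1,\dots,1$. Use (I), so that $N\ge12$, or use (II) with $\dim W=4+j$ and $j\in\{1,2\}$, so that $N\ge17$.

We work in the open set where the maps $E_i\to E_{i-1}$, and in (II) the map $E_0\to W$, are injective. A point of this set gives a flag $F_1\subset F_2\subset E_0$ and a form $Q$. The map to pairs (flag, form) is smooth. Impose $Q|_{F_2}\ne0$, and consider the loci
\begin{itemize}
\item $C$, where the radical of $Q$ is $F_1$;
\item $C_1$, where $Q$ is nondegenerate and $F_2=F_1^\perp$;
\item $C_2$, where the radical of $Q$ is a line in $F_2$ other than $F_1$.
\end{itemize}
These are single orbits, of codimensions $3,2,2$. In (II) this uses Witt's theorem, together with the fact that $E_0^\perp\subset W$ contains a non-isotropic vector.

For a fixed flag, the forms in $C\cup C_1$ are open in the linear space $\{Q:F_1\perp F_2\}$. The forms in $C\cup C_2$ make up a bundle over $\mathbb P(F_2)$ with smooth fibres. So both unions are smooth. On $C\cup C_2$, let $\kappa$ be the orientation cover of the orthogonal plane $E_0/\operatorname{rad}Q$. On $C\cup C_1$, take $\Gamma$ trivial. Choose $a$ with $\kappa(a)=-1$.

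On each of the three orbits, the standard representation is the sum of one pair of distinct dual segments and of self-dual segments of the following lengths.
\[
\begin{array}{c|c|c|c}
&C&C_2&C_1\\ \hline
\text{(I)}&2,\ 4&2,\ N-6&4\\
\text{(II)}&3,\ 5,\ 1^j&3,\ N-9-j,\ 1^j&5,\ 1^{j+1}
\end{array}
\]
Up to conjugacy, a semisimple element of the stabilizer acts on the pair by scalars $t^{\pm1}$, and orthogonally on the other multiplicity spaces. The condition $\kappa=-1$ says that it has opposite signs on the first two segments listed.

Let $d$ be the smaller of the multiplicities of the eigenvalues $1$ and $-1$ of $s$. It depends only on the conjugacy class of $s$ in the adjoint group. Suppose that (Packet) holds for $(C,a)$. Then Lemma~\ref{lem:obstruction}, together with $\det s=1$, imposes the following three conditions on $d$.
\[
\begin{array}{c|c|c|c}
&C&C_2&C_1\\ \hline
\text{(I)}&d\in\{2,4\}&d\in\{2,6\}&d\in\{0,4\}\\
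\text{(II)}&d\le6&d\in\{3,4\}\text{ or }d\ge7&d\le2\text{ or }d\ge5
\end{array}
\]
Neither row has a solution. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{CHLLRX}
\bibitem[ABV]{ABV} J. Adams, D. Barbasch and D. Vogan, \emph{The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. 104, Birkh\"auser, 1992.
\bibitem[CO]{CO} D. Ciubotaru and E. Okada, \emph{Microlocal Arthur packets as a quasi-canonical basis of stable distributions}, arXiv:2610.16931.
\bibitem[CFMMX]{CFMMX} C. Cunningham, A. Fiori, A. Moussaoui, J. Mracek and B. Xu, \emph{Arthur packets for $p$-adic groups by way of microlocal vanishing cycles of perverse sheaves, with examples}, Mem. Amer. Math. Soc. 276 (2022).
\bibitem[CFZ]{CFZ} C. Cunningham, A. Fiori and Q. Zhang, \emph{Toward the endoscopic classification of unipotent representations of $p$-adic $G_2$}, arXiv:2101.04578.
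\bibitem[CHLLRX]{CHLLRX} C. Cunningham, A. Hazeltine, B. Liu, C.-H. Lo, M. Ray and B. Xu, with appendices by J. Sch\"urmann, \emph{Geometrization of Kottwitz--Shelstad transfer and Vogan's conjecture on local Arthur packets}, arXiv:2611.03342.
\bibitem[De]{De} P. Deligne, \emph{Rapport sur la formule des traces}, in SGA $4\frac12$, Lecture Notes in Math. 569, Springer, 1977.
\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical bases and preprojective algebras}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).
\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.
\bibitem[LM]{LM} E. Lapid and A. M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018).
\bibitem[Le]{Le} B. Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups 8 (2003).
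\bibitem[MT]{MT} Y. Matsui and K. Takeuchi, \emph{Microlocal study of Lefschetz fixed point formulas for higher-dimensional fixed point sets}, arXiv:0812.4480.
\bibitem[Ta1]{Ta1} Y. Takanashi, \emph{Endoscopic description of the local Langlands correspondence for $\mathrm G_2$}, arXiv:2609.19439.
\bibitem[Ta2]{Ta2} Y. Takanashi, \emph{Arthur packets for $\mathrm G_2$ over $p$-adic fields}, arXiv:2611.06742.
\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Caract\'eristique d'Euler--Poincar\'e}, Bull. Soc. Math. France 101 (1973).
\bibitem[Vo]{Vo} D. Vogan, \emph{The local Langlands conjecture}, Contemp. Math. 145, Amer. Math. Soc., 1993.
\end{thebibliography}
\end{document}
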